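\documentclass[fleqn,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\begin{document}
\title{Soliton transition and modulational stability in a variable-coefficient nonlinear Schr\"odinger equation with higher-order effects: beyond the integrable case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The breather-to-soliton transition in the variable-coefficient nonlinear Schr\"odinger (vc-NLS) equation with higher-order effects, and its link with modulational stability, are known under two integrability constraints. We remove both constraints. We prove that the focusing equation has a soliton on some continuous wave (CW) if and only if its four effective coefficients are proportional. In the non-integrable case there are exactly two tall solitons with one main peak above an explicit CW amplitude, and none below it. The symmetric multi-peak and antidark solitons of the integrable equation survive small violations of the constraints. Multi-peak solitons can then sit on modulationally stable backgrounds. For periodic fibers with one-signed effective Kerr coefficient, we determine when the growth rate vanishes at all frequencies and all low powers. Either the rogue wave transition condition holds on average, or the fiber is uniformly defocusing. In the first case stability holds up to a nonlinear phase of $\pi/2$ per period, and this constant is optimal. All other fibers in this class, including those with sign-changing dispersion, are unstable outside a discrete set of powers.

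\vspace{3mm}\noindent\emph{\textbf{Keywords}}: Variable-coefficient nonlinear Schr\"odinger equation, breather-to-soliton transition, multi-peak solitons, non-integrability, modulation instability, Peregrine combs

\vspace{3mm}\noindent\emph{\textbf{PACS numbers}}: 05.45.Yv, 42.81.Dp, 42.65.Sf
\end{abstract}

\section{Introduction}

A breather on a CW background is a localized envelope combined with a periodic pattern. In the focusing NLS equation the two move at different speeds, so the wave pulsates. Third-order dispersion (TOD) can make the speeds equal. Chowdury \emph{et al.} showed that a breather of the Hirota equation then becomes a soliton~\cite{CAA}. Liu \emph{et al.} related the conversion of rogue waves to the vanishing of modulation instability (MI)~\cite{Liu15}, and constructed symmetric and asymmetric multi-peak solitons~\cite{Liu16}. Ling \emph{et al.} have recently analyzed the spectral and orbital stability of the W-shaped and periodic waves~\cite{Ling}.

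In an inhomogeneous fiber the corresponding model is
\begin{equation}\label{eq}
i q_z+\frac{d_2(z)}2q_{tt}+R(z)|q|^2q-i d_3(z)q_{ttt}-6i\gamma(z)|q|^2q_t-\frac i2\Gamma(z)q=0 .
\end{equation}
Here $d_2$ is the group velocity dispersion (GVD), $R$ the Kerr coefficient, $d_3$ the TOD, $\gamma$ the time-delay correction to the cubic term, and $\Gamma$ the gain or loss. Put $p(z)=\exp\int_0^z\Gamma$. Wang \emph{et al.}~\cite{Wang} studied Eq.~(\ref{eq}) under the integrability constraints, which can be written as
\begin{equation}\label{int}
Rp=\kappa d_2,\qquad \gamma p=\kappa d_3,\qquad \kappa>0\ \text{constant}.
\end{equation}
They found that a breather with carrier frequency $n$ and eigenvalue $\alpha+i\beta$ is converted into a wave of fixed shape when
\begin{equation}\label{old}
n=4\alpha-\frac{d_2(z)}{2d_3(z)} ,
\end{equation}
which requires $d_2\propto d_3$. At the rogue wave eigenvalue, Eq.~(\ref{old}) becomes $d_2+6nd_3\equiv0$, and they observed that this is also their condition for modulational stability (MS). They further extended the Peregrine combs of Tiofack \emph{et al.}~\cite{Tio} to Eq.~(\ref{eq}).

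All of these results rest on integrability, and a real fiber has no reason to satisfy Eq.~(\ref{int}). Less is known without it. For constant coefficients, Kivshar and Afanasjev obtained small antidark solitons by asymptotic expansion~\cite{KA}. Karpman \emph{et al.} computed pulses on a plane-wave pedestal numerically and described them asymptotically for small TOD~\cite{KRS}. Yang used soliton perturbation theory to study the resonant radiation near the complex modified Korteweg--de Vries limit~\cite{Yang}. For periodic coefficients, parametric sidebands have been calculated for particular profiles or weak modulations~\cite{Mat,SD,RN}. Bronski and Kutz reported stability for rapidly switched dispersion with zero or normal average~\cite{BK}. These works do not say, for general coefficients, when a soliton on a CW exists or when the CW is stable.

We have two aims, and we assume Eq.~(\ref{int}) in neither. The first is a necessary and sufficient transition condition, together with a construction of the solitons (Theorems~\ref{T1}--\ref{T3}). The second is a necessary and sufficient condition for MS at low power in periodic fibers (Theorem~\ref{T4}).

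The paper is organized as follows. Sec.~2 treats the solitons and Sec.~3 the MI. In Sec.~4 we compare the two conditions and apply them to the Peregrine combs and walls. Sec.~5 contains the conclusions, and one estimate is proved in the Appendix.

\section{Breather transition dynamics}

For a carrier frequency $n$, define the effective dispersion and Kerr coefficients
\begin{equation}
a(z)=d_2+6nd_3,\qquad g(z)=(R+6n\gamma)\,p .
\end{equation}
Let $c>0$ be the CW amplitude, and substitute
\begin{equation}\label{sub}
q=c\sqrt p\,e^{i(nt+m(z))}w(z,x),\qquad x=t-\int_0^z(nd_2+3n^2d_3)\,dz',
\end{equation}
with $m'=c^2g-n^2d_2/2-n^3d_3$. Eq.~(\ref{eq}) becomes
\begin{equation}\label{w}
w_z=\frac i2a\,w_{xx}+d_3w_{xxx}+6c^2\gamma p\,|w|^2w_x+ic^2g\,(|w|^2-1)w ,
\end{equation}
and the CW is $w=1$.

In this section the coefficients are continuous, and the equation is focusing in the sense that $d_3\gamma>0$ at some point $z_1$. We denote by $(\delta_2,R_0,\delta_3,\gamma_0)$ the value of $(d_2,Rp,d_3,\gamma p)$ at $z_1$.

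\subsection*{A. The transition condition}

By a \emph{soliton on a CW} we mean a solution $q=\sqrt{p}\,e^{i\vartheta(z)}f(t-\tau(z))$, where $\vartheta$ and $\tau$ are real, $|f|$ is not constant, and $|f|\to c>0$ at $\pm\infty$. We do not assume that it comes from a Darboux transformation.

\begin{theorem}\label{T1}
Eq.~(\ref{eq}) has a soliton on some CW if and only if there is a function $\chi(z)$ such that
\begin{equation}\label{new}
(d_2,\ Rp,\ d_3,\ \gamma p)=\chi(z)\,(\delta_2,\ R_0,\ \delta_3,\ \gamma_0).
\end{equation}
\end{theorem}

Under Eq.~(\ref{int}), this is the requirement $d_2\propto d_3$ of Ref.~\cite{Wang}. In general it imposes no relation between $R_0/\gamma_0$ and $\delta_2/\delta_3$.

\begin{proof}
Sufficiency follows from Theorem~\ref{T2}(a) below, with $c$ large. For necessity, put $\rho=|f|^2$, $j=\im(f^*f')$ and $S=|f'|^2$. At each $z$ the profile satisfies
\begin{equation}\label{f}
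d_3f'''+\frac i2d_2f''+(6\gamma p\rho+\tau')f'+i(Rp\rho-\vartheta')f=0 .
\end{equation}
Take $z=z_1$, multiply by $f^*$ and integrate the real part. With a constant $v_1$, this gives
\begin{equation}\label{first}
2\re(f^*f'')-S-\frac{\delta_2}{\delta_3}\,j+\frac{3\gamma_0}{\delta_3}\rho^2+v_1\rho=\text{const}.
\end{equation}
Suppose that Eq.~(\ref{new}) fails at $z_2$. Eliminating $f'''$ between the equations at $z_1$ and $z_2$, we obtain
\begin{equation}\label{second}
ik_0f''+(k_1\rho+k_2)f'+i(k_3\rho+k_4)f=0,\qquad (k_0,k_1,k_3)\ne0,
\end{equation}
with real constants $k_l$.

If $k_0=0$, multiplying by $f^*$ and taking the real part gives $(k_1\rho+k_2)\rho'=0$. Since $\rho$ is not constant, $k_1=k_2=0$. Then $k_3=0$ as well, a contradiction.

We may therefore take $k_0=1$. Multiply Eq.~(\ref{second}) by $f^*$ and take both parts, and multiply it by $f'^*$ and take the imaginary part. This yields
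\begin{gather*}
j=\tfrac14k_1\rho^2+\tfrac12k_2\rho+j_0,\qquad S=-\tfrac12k_3\rho^2-k_4\rho+S_0,\\
\re(f^*f'')=-(k_1\rho+k_2)j-(k_3\rho+k_4)\rho .
\end{gather*}
Eq.~(\ref{first}) is now a polynomial identity in $\rho$. Its cubic term gives $k_1=0$, and its quadratic term then gives $k_3=2\gamma_0/\delta_3>0$. Hence $\rho'^2=4(\rho S-j^2)=\Pi(\rho)$, where $\Pi$ is a cubic with leading coefficient $-2k_3$ and $\Pi(0)=-4j_0^2\le0$. Moreover $\rho''=2S+2\re(f^*f'')=\Pi'(\rho)/2$.

Since $\rho\to c^2$, both $\Pi$ and $\Pi'$ vanish at $c^2$. Thus $\Pi=-2k_3(\rho-c^2)^2(\rho-\rho_*)$, and $\Pi(0)\le0$ forces $\rho_*\le0$. But then $\Pi\le0$ for all $\rho\ge0$, so $\rho$ is constant. This is again a contradiction.
\end{proof}

\subsection*{B. Tall solitons and their threshold}

Assume Eq.~(\ref{new}), and define
\begin{gather}
\ell=c\sqrt{\frac{\gamma_0}{\delta_3}},\qquad
\hat a=\frac{\delta_2+6n\delta_3}{2\delta_3\ell},\qquad
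\hat g=\frac{R_0+6n\gamma_0}{\gamma_0\ell},\\
D=\hat g-2\hat a=\frac1\ell\Big(\frac{R_0}{\gamma_0}-\frac{\delta_2}{\delta_3}\Big).
\end{gather}
The defect $D$ does not depend on $n$, and it vanishes exactly in the integrable case. For $\epsilon>0$ we set
\[
w=\frac{W(y)}\epsilon,\qquad y=\frac\ell\epsilon\Big(x+\frac{\ell^2}{\epsilon^2}\int_0^zd_3\,dz'\Big).
\]
Then Eq.~(\ref{w}) holds provided that
\begin{equation}\label{W}
W'''+i\epsilon\hat aW''+(6|W|^2-1)W'+i\epsilon\hat g(|W|^2-\epsilon^2)W=0 .
\end{equation}
A soliton of Eq.~(\ref{W}) is a nonconstant solution with $|W|\to\epsilon$ and $W',W''\to0$ at $\pm\infty$. The equation is invariant under $W(y)\mapsto W^*(-y)$, and we call $W$ \emph{symmetric} if this map fixes it. The threshold amplitude will be
\begin{equation}\label{cstar}
c_*=\frac\pi8\sqrt{\frac{\delta_3}{\gamma_0}}\;\Big|\frac{R_0}{\gamma_0}-\frac{\delta_2}{\delta_3}\Big|,
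\qquad\text{so that}\quad \frac{\pi|D|}8=\frac{c_*}c .
\end{equation}

\begin{theorem}\label{T2}
Assume Eq.~(\ref{new}), and fix $n$ and $c$. There are $\epsilon_0,\delta>0$ such that the following statements hold for $0<\epsilon<\epsilon_0$.

\noindent(a) If $c>c_*$, there are two symmetric solitons $W_\pm=\sech y+O(\epsilon)$. They approach their limits exponentially, $W_\pm(0)>0$, and
\begin{equation}\label{lim}
W_\pm(+\infty)=\epsilon\Big(\pm\sqrt{1-(\pi D/8)^2}-\frac{i\pi D}8\Big)+O(\epsilon^2).
\end{equation}
If $\hat a\ne0$, they are multi-peak: $|W_\pm|^2-\epsilon^2$ changes sign infinitely often.

\noindent(b) If $c>c_*>0$, every soliton with $\sup|W-\sech y|<\delta$ equals $W_+$ or $W_-$, up to a translation and a constant phase.

\noindent(c) If $c<c_*$, there is no soliton with $\sup|W-\sech y|<\delta$.
\end{theorem}

The peak of these waves is about $1/\epsilon$ times the background, and the defect $D$ need not be small. The mechanism is that of weakly nonlocal solitary waves~\cite{KRS,Beale}. A non-integrable pulse forces a tail, and the CW must be large enough to contain it.

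\begin{proof}
\emph{Step 1: a problem on the half-line.}
Let $s=\sech y$ and $\cL=\partial_y^2+6s^2-1$. From $s''=s-2s^3$ we have
\begin{equation}\label{L}
\cL s'=0,\qquad \cL s=4s^3,\qquad \cL(ys)'=2s,\qquad \cL(1-2s^2)=-1 .
\end{equation}
Let $E^k$ be the Banach space of real $C^k$ functions $u$ on $[0,\infty)$ with $e^{y/2}u^{(l)}$ bounded for $l\le k$. The map $u\mapsto(\cL u,u'(0))$ from $E^{k+2}$ to $E^k\times\mathbb R$ is a compact perturbation of the same map for $\partial_y^2-1$, which is invertible. It is injective, because the decaying solutions of $\cL u=0$ are multiples of $s'$ and $s''(0)=-1$. Hence it is invertible.

For $U\in E^3$, $V\in E^2$ and $h\in\mathbb R$, put
\[
W=h+U+i\int_0^yV,\qquad I=\int_0^\infty V ,
\]
so that $W(\infty)=h+iI$. Consider the problem
\begin{equation}\label{half}
\begin{aligned}
&W'''+i\epsilon\hat aW''+(6|W|^2-1)W'+i\epsilon\hat g(|W|^2-h^2-I^2)W=0,\\
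&U'(0)=0,\qquad V'(0)=\omega .
\end{aligned}
\end{equation}
The first line is a polynomial map into $E^0+iE^0$. At $h=\omega=\epsilon=0$ the problem has the solution $(U,V)=(s,0)$, where the linearization of the first line is $(\cL U)'+i\cL V$. Since $\partial_y:E^1\to E^0$ is invertible, the implicit function theorem gives a locally unique solution, analytic in $(h,\omega,\epsilon)$.

At the origin $\cL\,\partial_\epsilon V=-\hat as''-\hat gs^3=-\hat as-Ds^3$. By Eq.~(\ref{L}), the first derivatives of $(U,V)$ there are
\[
\partial_hU=-2s^2,\qquad \partial_\omega V=-s',\qquad \partial_\epsilon V=-\frac{\hat a}2(ys)'-\frac D4s ,
\]
and the other three vanish. Since $\int_0^\infty s=\pi/2$, we obtain
\begin{equation}\label{exp}
W(0)=1-h+O_2,\qquad I=\omega-\frac{\pi D}8\epsilon+O_2 ,
\end{equation}
where $O_2$ denotes an analytic function of $(h,\omega,\epsilon)$ vanishing to second order.

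\emph{Step 2: existence.}
Take $\omega=0$. Then $W(0)$ and $W''(0)$ are real and $W'(0)$ is imaginary, so $W$ extends to a symmetric solution on $\mathbb R$. It is a soliton of Eq.~(\ref{W}) when $h^2+I^2=\epsilon^2$. With $h=\epsilon\eta$, this condition reads
\begin{equation}\label{eta}
\eta^2+\Big(\frac{\pi D}8+O(\epsilon)\Big)^2=1,\qquad |\eta|\le1 ,
\end{equation}
with a remainder analytic in $(\eta,\epsilon)$. For small $\epsilon$ it has exactly two roots if $c>c_*$, and none if $c<c_*$. This gives $W_\pm$ and Eq.~(\ref{lim}).

\emph{Step 3: the tails.}
Write $W=W(\infty)(1+\psi_1+i\psi_2)$ and $\nu=6\epsilon^2-1$. The linearized equations are
\[
\psi_1'''-\epsilon\hat a\psi_2''+\nu\psi_1'=0,\qquad
\psi_2'''+\epsilon\hat a\psi_1''+\nu\psi_2'+2\epsilon^3\hat g\psi_1=0 ,
\]
and their exponents $\Lambda$ satisfy
\begin{equation}\label{char}
\Lambda^2\big[(\Lambda^2+\nu)^2+\epsilon^2\hat a^2\Lambda^2+2\epsilon^4\hat a\hat g\big]=0 .
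\end{equation}
If $\hat a\neq0$, the decaying exponents are the non-real pair $-1\pm i\epsilon\hat a/2+O(\epsilon^2)$. By the first linearized equation, their eigenvectors have $\psi_1\ne0$. A nonconstant solution on the corresponding stable manifold equals a nonzero decaying solution of the linearized system, up to a faster decaying error~\cite[Ch.~13]{CL}. Hence $|W|^2-\epsilon^2=2\epsilon^2\psi_1+O(|\psi|^2)$ changes sign infinitely often. This proves (a).

\emph{Step 4: there are no other solitons.}
Let $D\ne0$, and let $W$ be a soliton uniformly close to $s$. Translate it and change its phase so that $|W|$ is maximal at $0$ and $W(0)>0$. Put $\omega=\im W''(0)$. By the Appendix, for small $\delta$ and $\epsilon$ the restrictions of $W(y)$ and $W^*(-y)$ to $y\ge0$ lie in the neighborhood where Step~1 gives uniqueness. Their parameters are $(h_+,\omega)$ and $(h_-,-\omega)$, with
\[
h_+^2+I_+^2=h_-^2+I_-^2=\epsilon^2 .
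\]
By Eq.~(\ref{exp}), $h_\pm$ and $\omega$ are $O(\epsilon)$. The two halves have the same value at $0$, so the first formula in Eq.~(\ref{exp}) gives $h_+-h_-=O(\epsilon|\omega|)$. The second then gives
\[
I_+-I_-=2\omega\big(1+O(\epsilon)\big),\qquad I_++I_-=-\frac{\pi D}4\epsilon+O(\epsilon^2).
\]
Consequently
\[
0=h_+^2-h_-^2+I_+^2-I_-^2=-\epsilon\,\omega\Big(\frac{\pi D}2+O(\epsilon)\Big).
\]
Thus $\omega=0$, and $W$ is one of the solutions found in Step~2. This proves (b) and (c).
\end{proof}

\subsection*{C. Continuation of the converted breathers}

We now consider solitons of any height. For $D=0$, the exponentially localized converted breathers of Refs.~\cite{CAA,Liu16,Wang} take the following form in our variables. Let $\lambda=\sinh\xi$ with $\xi=\xi_R+i\xi_I$, $\xi_R>0$ and $0<\xi_I<\pi$, and let $\cosh\xi=k_R+ik_I$, so that $k_I>0$. For
\begin{equation}\label{par}
\hat a=4\re\lambda,\qquad \hat g=2\hat a,\qquad \epsilon^{-2}=2+4|\lambda|^2 ,
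\end{equation}
Eq.~(\ref{W}) has the solitons $W=\epsilon w_\varphi$, where
\begin{equation}\label{expl}
w_\varphi=1+2\im\lambda\;\frac{\cos(Y+i\xi_R)-\sin(\xi_I-iX)}{\cosh\xi_R\cosh X-\sin\xi_I\cos Y},
\end{equation}
$X=2k_I\epsilon y$, $Y=2k_R\epsilon y+\varphi$, and $\varphi$ is arbitrary. For $\ell=1$ we have $\lambda=\alpha+n/2+i\beta$, and the first relation in Eq.~(\ref{par}) is Eq.~(\ref{old}). The phases $\varphi=0,\pi$ give the symmetric solitons. They are multi-peak for $\re\lambda\ne0$, and W-shaped or antidark for $\re\lambda=0$.

\begin{theorem}\label{T3}
For every such $\lambda$, both symmetric solitons continue smoothly to symmetric solitons of Eq.~(\ref{W}) for all $(\hat a,\hat g)$ near $(4\re\lambda,\,8\re\lambda)$.
\end{theorem}

\begin{proof}
We use the transversality argument for reversible systems~\cite{Dev}. Regard Eq.~(\ref{W}) as a flow on $\mathbb C^3=\mathbb R^6$. At the values (\ref{par}), the nonzero roots of Eq.~(\ref{char}) are $\pm2i\epsilon\cosh\xi$ and their conjugates. Two of them have real part $-2\epsilon k_I<0$. The strong stable manifolds of the equilibria $|W|=\epsilon$ therefore form a three-dimensional manifold $\mathcal M$, which depends smoothly on the parameters. The initial data of symmetric solutions form a three-dimensional subspace $\mathcal F$, and a nonconstant solution starting in $\mathcal M\cap\mathcal F$ is a symmetric soliton. It suffices to show that the intersection is transversal.

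The functions $iw_\varphi$, $\partial_yw_\varphi$ and $\partial_\varphi w_\varphi$ give tangent vectors to $\mathcal M$. As $X\to\infty$,
\begin{gather*}
w_\varphi=e^{2i\xi_I}+e^{-X}(C_+e^{iY}+C_-e^{-iY})+O(e^{-2X}),\\
C_\pm=2\sin\xi_I\Big(e^{\mp\xi_R}+\frac{ie^{i\xi_I}\sin\xi_I}{\cosh\xi_R}\Big),\\
|C_-|^2-|C_+|^2=16\sin^2\xi_I\,\tanh\xi_R\,(\cosh^2\xi_R-\sin^2\xi_I)>0 .
\end{gather*}
The map $(X,Y)\mapsto w_\varphi$ thus has nonzero Jacobian for large $X$, so $\partial_yw_\varphi$ and $\partial_\varphi w_\varphi$ are independent over $\mathbb R$. They decay and $iw_\varphi$ does not. Hence the three vectors span the tangent space of $\mathcal M$.

Since $w_\varphi(-y)=w^*_{-\varphi}(y)$, at $\varphi=0,\pi$ all three functions satisfy $\psi(-y)=-\psi^*(y)$. The initial data of such functions lie in a complement of $\mathcal F$. This proves transversality.
\end{proof}

\section{MI characteristics}

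In this section the coefficients are piecewise continuous and $L$-periodic, with $\int_0^L\Gamma=0$. We assume neither Eq.~(\ref{int}) nor Eq.~(\ref{new}).

Put $w=1+\psi_1+i\psi_2$ in Eq.~(\ref{w}) and linearize. For a mode $e^{iQx}$, the terms with odd derivatives contribute only a common phase factor. After removing it, the amplitudes of $\psi_1$ and $\psi_2$ satisfy
\begin{equation}\label{lin}
u'=\mu a\,v,\qquad v'=-(\mu a-Pg)u,\qquad \mu=Q^2/2,\quad P=2c^2 .
\end{equation}
Let $M(\mu,P)$ be the monodromy matrix and $\Delta$ its trace. Since $\det M=1$, the growth rate vanishes exactly when $|\Delta|\le2$. We say that the CW is \emph{modulationally stable} if this holds for all $\mu>0$. The nonlinear phase per period is $\Phi=c^2\int_0^L|g|$.

\begin{theorem}\label{T4}
Suppose that $g$ has one sign and is bounded away from zero.

\noindent(a) If the averaged transition condition
\begin{equation}\label{avg}
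\int_0^L(d_2+6nd_3)\,dz=0
\end{equation}
holds, the CW is modulationally stable whenever $\Phi\le\pi/2$. The constant $\pi/2$ cannot be increased.

\noindent(b) If $a=-Kg$ for a constant $K>0$, the CW is modulationally stable for every $c$.

\noindent(c) In all other cases, each bounded interval contains at most finitely many $c$ for which the CW is modulationally stable.
\end{theorem}

Thus MS holds at all low powers if and only if the fiber is of type (a) or (b). If the effective dispersion changes sign, only (a) is possible.

For the proof, put $G=|g|$ and $b=-a\operatorname{sgn}g$. After a change of sign of $v$ if necessary, Eq.~(\ref{lin}) becomes $u'=\mu bv$, $v'=-(\mu b+PG)u$. In the Pr\"ufer variables $u=r\sin\theta$, $v=r\cos\theta$,
\begin{equation}\label{pr}
\theta'=\mu b+PG\sin^2\theta,\qquad (\log r)'=-PG\sin\theta\cos\theta .
\end{equation}
With $B=\int_0^Lb$, the angle gained in one period by the solution with $\theta(0)=\theta_0$ is
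\begin{equation}\label{Th}
\Theta(\mu,P,\theta_0)=\mu B+P\int_0^LG\sin^2\theta\,dz .
\end{equation}
The direction $\theta_0$ is an eigendirection of $M$ exactly when $\Theta=\pi m$ for an integer $m$. The eigenvalue then has sign $(-1)^m$.

\subsection*{A. The stable cases}

Part (a) is an estimate of Lyapunov--Krein type~\cite{Krein}. Let $B=0$ and $\Phi\le\pi/2$, and suppose that $|\Delta|>2$. Then $M$ has a real eigendirection whose eigenvalue has modulus different from $1$. In this direction Eq.~(\ref{Th}) gives $0\le\Theta\le2\Phi\le\pi$, so $\Theta$ is $0$ or $\pi$. In the first case $\sin\theta\equiv0$, and in the second $\cos\theta\equiv0$. In both cases $r$ is constant, a contradiction.

For optimality, take $L=2$, with $(b,G)=(-1,1)$ on $[0,1)$ and $(b,G)=(1,\eta)$ on $[1,2)$. At $\eta=0$ and $\mu=P$,
\[
M=\begin{pmatrix}\cos P&\sin P\\-\sin P&\cos P\end{pmatrix}\begin{pmatrix}1&-P\\0&1\end{pmatrix},
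\qquad \Delta=2\cos P+P\sin P .
\]
This is less than $-2$ for $P$ slightly larger than $\pi$, and it remains so for small $\eta>0$. Hence instability occurs with $\Phi=P(1+\eta)/2$ arbitrarily close to $\pi/2$.

In case (b) we have $b=KG$. The system has constant coefficients in the variable $\int_0^zG$, with imaginary exponents $\pm i\sqrt{\mu K(\mu K+P)}$. This proves (b).

\subsection*{B. The unstable cases}

First-order perturbation in $\mu$ gives
\[
\Delta=2-\mu PB\int_0^LG\,dz+O(\mu^2).
\]
If $B<0$, the CW is therefore unstable at every power. It remains to treat $B>0$. Suppose that MS holds for a bounded sequence of distinct powers $P^{(k)}>0$. We show that $b$ is a constant multiple of $G$.

The statement resembles Borg's theorem on closed spectral gaps~\cite{Borg}. However, when $b$ changes sign, $\Theta$ need not be monotone in the frequency parameter $\mu$. We therefore use the power as the spectral parameter.

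\emph{Step 1: stability closes a gap at every resonance.}
Fix a stable power $P$ and an integer $m\ge1$. Consider the closed sets
\[
S_-=\{\mu\ge0:\max_{\theta_0}\Theta\le\pi m\},\qquad S_+=\{\mu\ge0:\min_{\theta_0}\Theta\ge\pi m\}.
\]
At $\mu=0$ the angle cannot cross a multiple of $\pi$, so $\Theta<\pi$ and $0\in S_-$. Large $\mu$ belong to $S_+$ by Eq.~(\ref{Th}).

If some $\mu$ belonged to neither set, the $\pi$-periodic function $\theta_0\mapsto\Theta$ would equal $\pi m$ in two distinct directions. Then $M$ would have two independent real eigenvectors, and $|\Delta|\le2$ would force $M=(-1)^m\mathbb I$. This would make $\Theta$ constant, a contradiction.

The two sets thus cover $[0,\infty)$, and so they meet. At a common point we have $M=(-1)^m\mathbb I$, $\Theta\equiv\pi m$ and $0<\mu\le\pi m/B$.

\emph{Step 2: resonance curves.}
We now allow all real $P$. For $\mu>0$, differentiating Eq.~(\ref{pr}) gives
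\begin{equation}\label{mono}
\partial_P\Theta=r(L)^{-2}\int_0^LGu^2\,dz>0 .
\end{equation}
The inequality is strict because $u\equiv0$ would imply $b\equiv0$.

Let $G_0=\inf G$. Since $B>0$, there is an interval on which $b\ge b_0>0$. For $P>0$, the angle needs a distance at most
\[
\int_0^\pi\frac{d\theta}{\mu b_0+PG_0\sin^2\theta}\le\frac{\pi}{\sqrt{\mu b_0PG_0}}
\]
to gain $\pi$ on that interval. Elsewhere $\theta'\ge-\mu\sup|b|$. Hence $\Theta\to\infty$ as $P\to\infty$. For large negative $P$ we have $\theta'<0$ at $\theta=\pi/2$, so $\Theta(\mu,P,0)<\pi/2$.

It follows that for each $m\ge1$ the equation $\Theta(\mu,P,0)=\pi m$ has a unique solution $P=P_m(\mu)$. This function is real analytic on $(0,\infty)$.

\emph{Step 3: the gaps stay closed along the curves.}
Step~1 gives points $\mu^{(k)}\le\pi m/B$ with $P_m(\mu^{(k)})=P^{(k)}$ and $M=(-1)^m\mathbb I$. They are distinct because the powers are distinct. They do not accumulate at $0$, because $\Theta(0,P,0)=0$. By analyticity,
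\begin{equation}\label{closed}
M(\mu,P_m(\mu))=(-1)^m\mathbb I,\qquad \Theta(\mu,P_m(\mu),\theta_0)=\pi m
\end{equation}
for all $\mu>0$, all $m\ge1$ and all $\theta_0$.

\emph{Step 4: the dispersion cannot change sign.}
Fix $\mu=1$. By Eqs.~(\ref{mono}) and (\ref{closed}), for $P_m(1)<P<P_{m+1}(1)$ we have $\pi m<\Theta<\pi(m+1)$ in every direction. There $M$ has no real eigenvector. Hence $|\Delta(1,P)|\le2$ for all $P\ge P_1(1)$.

The entire function $F(\zeta)=\Delta(1,\zeta^2)$ is therefore bounded on the real axis, and it is not identically zero. It has exponential type, because for $|\zeta|\ge1$ the system for $(u,v/\zeta)$ has coefficients of size $O(|\zeta|)$. By the Phragm\'en--Lindel\"of principle, $e^{iT\zeta}F(\zeta)$ is bounded in the upper half-plane for some $T$. Its zeros there satisfy the Blaschke condition~\cite[Ch.~6]{Boas},
\begin{equation}\label{Bl}
\sum_j\frac{\im\zeta_j}{1+|\zeta_j|^2}<\infty .
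\end{equation}

Suppose that $b\le-b_0<0$ on some interval. The estimate of Step~2, with signs reversed, gives $\Theta\le C_2-C_1\sqrt{|P|}$ for $P<0$, with $C_1>0$. For each $j\ge1$ there is then a unique $P_{-j}<0$ with $\Theta(1,P_{-j},0)=-\pi j$, and $|P_{-j}|\le Cj^2$. At this point $(-1)^j\Delta\ge2$. So $\Delta$ vanishes between $P_{-j-1}$ and $P_{-j}$.

This gives zeros $iy_j$ of $F$ with $0<y_1<y_2<\cdots$ and $y_j\le C'j$, which contradicts Eq.~(\ref{Bl}). Hence $b\ge0$.

\emph{Step 5: proportionality.}
By Eq.~(\ref{Th}), the curve $P_m$ passes through $P=0$ at $\mu=\pi m/B$. Put $\sigma(z)=B^{-1}\int_0^zb$. Differentiating the second identity in Eq.~(\ref{closed}) at that point gives
\[
B+P_m'(\pi m/B)\int_0^LG\sin^2\big(\theta_0+\pi m\sigma(z)\big)\,dz=0\qquad\text{for all }\theta_0 .
\]
The integral is thus independent of $\theta_0$. This means that
\[
\int_0^LG\,e^{2\pi im\sigma(z)}\,dz=0\qquad\text{for all }m\ge1 .
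\]
Hence the image of the measure $G\,dz$ under $\sigma$ is uniform on the circle $\mathbb R/\mathbb Z$.

By Step~4, $\sigma$ is nondecreasing from $0$ to $1$. It is strictly increasing, since the image has no atoms and $G>0$. Therefore $\int_0^zG=\sigma(z)\int_0^LG$, that is, $b=KG$ with $K>0$. This is case (b), and Theorem~\ref{T4} is proved.\qed

\medskip
Part (a) extends the zero-average conclusion of Ref.~\cite{BK} to arbitrary profiles, with the best constant. Part (c) shows that with normal average dispersion some sidebands remain, however strong or fast the dispersion management is, apart from a discrete set of powers.

\section{Stable backgrounds and Peregrine combs/walls}

\subsection*{A. Multi-peak solitons on stable backgrounds}

Assume Eq.~(\ref{new}). Then $a=\chi a_0$ and $g=\chi g_0$ with constants $a_0$ and $g_0$. Eq.~(\ref{lin}) has constant coefficients in the variable $\int_0^z\chi$, and its squared exponent is $\mu a_0(Pg_0-\mu a_0)$.

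In the integrable case $g_0=\kappa a_0$, so this exponent is imaginary or zero at all frequencies only when $a_0=0$. That is the MS line of Refs.~\cite{Liu15,Wang}. Multi-peak solitons need $a_0\ne0$, so in a uniform integrable fiber their background is always unstable.

If $D\ne0$, the line opens into a band. We have $a_0g_0<0$ for every carrier $n$ strictly between
\[
-\frac{\delta_2}{6\delta_3}\qquad\text{and}\qquad-\frac{R_0}{6\gamma_0}.
\]
In this band all exponents are imaginary and $\hat a\ne0$. By Theorem~\ref{T2}(a), every CW in the band with $c>c_*$ is modulationally stable and carries multi-peak solitons. This combination does not occur in the uniform integrable fiber.

\subsection*{B. Combs, walls and the averaged condition}

Eq.~(\ref{avg}) has a direct meaning for rogue waves. Assume Eq.~(\ref{int}) with $\kappa c^2=1$, and put $A(z)=\int_0^za$. The Peregrine solution~\cite{Wang,Tio} is
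\[
w=1-\frac{4(1+2iA)}{1+4\big(x+6\int_0^zd_3\,dz'\big)^2+4A^2},
\qquad \max_x|w|^2=1+\frac8{1+4A^2}.
\]
For periodic coefficients with $A(L)\ne0$, the wave decays as $z\to\pm\infty$, and its compression points lie in a bounded range. The combs and walls of Ref.~\cite{Wang} are of this kind. If $A(L)=0$, it returns to full compression in every period and forms an infinite comb. It is a W-shaped soliton when $a\equiv0$.

In this integrable case, Eq.~(\ref{lin}) gives the growth rate $|A(L)|\sqrt{\mu(2-\mu)}/L$ for $\mu<2$. So Eq.~(\ref{avg}) is both the condition for the rogue wave not to decay and the condition for MS. Theorem~\ref{T4} shows that the same condition governs MS without integrability.

As an example, take the profile $d_2=-1+d_c\cos(k_cz)$ used for combs and walls, with $d_c\ne0$ and $k_c>0$. Keep $R$, $\gamma$ and $d_3\ne0$ constant, with $\Gamma=0$ and $R+6n\gamma\ne0$. This fiber is not integrable, and Eq.~(\ref{old}) has no solution. By Theorem~\ref{T1}, if $d_3\gamma>0$ it carries no soliton on any CW. By Theorem~\ref{T4}, the CW is nevertheless modulationally stable for
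\[
n=\frac1{6d_3},\qquad c^2\Big|R+\frac\gamma{d_3}\Big|\le\frac{k_c}4 .
\]
For every other such carrier it is unstable outside a discrete set of amplitudes.

\section{Conclusions}

We have extended the transition and stability conditions for Eq.~(\ref{eq}) to non-integrable fibers. (1)~A soliton on some CW exists if and only if the effective coefficients are proportional. (2)~For tall solitons, the integrability equality is replaced by the sharp inequality $c>c_*$. (3)~The exponentially localized symmetric converted breathers are stable under small changes of the coefficient ratios. (4)~In periodic fibers with one-signed effective Kerr coefficient, MS at all low powers is equivalent to the averaged transition condition, except in uniformly defocusing fibers.

Several questions remain open. Theorem~\ref{T2}(c) does not exclude low solitons, or solitons with several main peaks, for $c<c_*$. We have not studied the dynamical stability of the new solitons, and MS has been understood in the linear sense throughout. We also do not know whether the exceptional powers allowed by Theorem~\ref{T4}(c) occur.

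\section*{Appendix}

We prove the estimate used in Step~4 of Theorem~\ref{T2}. Let $\epsilon_k\to0$, and let $W_k$ be solitons of Eq.~(\ref{W}) that converge uniformly to $s$. This convergence is preserved when we move the maximum of $|W_k|$ to $0$ and make $W_k(0)$ positive. We claim that
\begin{equation}\tag{A1}\label{A1}
\sup_y\,e^{|y|/2}\,\big|(W_k-s)^{(l)}(y)\big|\to0,\qquad l=1,2,3 .
\end{equation}
It follows that $h,\omega\to0$ and $(U,V)\to(s,0)$ in $E^3\times E^2$ for both halves of $W_k$, as required.

Eq.~(\ref{W}) and the interpolation inequality $\|W'\|_\infty+\|W''\|_\infty\le\eta\|W'''\|_\infty+C_\eta\|W\|_\infty$ bound the first four derivatives of $W_k$ uniformly. Interpolating again, the first three derivatives converge uniformly. It is therefore enough to bound them by $Ce^{-4|y|/5}$, uniformly in $k$. By symmetry we treat $y\ge0$, and we drop the index $k$.

Multiplying Eq.~(\ref{W}) by $W^*$ and integrating the real part from $+\infty$ gives
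\[
(|W|^2-\epsilon^2)(1-3|W|^2-3\epsilon^2)=2\re(W^*W'')-|W'|^2-2\epsilon\hat a\im(W^*W').
\]
Put $Z=W'$. For $y\ge y_0$, with $y_0$ fixed and large and $k$ large, this identity gives $\big||W|^2-\epsilon^2\big|\le C(|Z|+|Z'|)$. Eq.~(\ref{W}) then becomes
\[
Z''-Z=e,\qquad |e|\le\tfrac1{10}(|Z|+|Z'|).
\]
The functions $Z_\pm=Z\pm Z'$ satisfy $Z_\pm'=\pm(Z_\pm+e)$, and $|e|\le\frac1{10}(|Z_+|+|Z_-|)$. Hence
\[
(|Z_+|^2-|Z_-|^2)'\ge\tfrac85(|Z_+|^2+|Z_-|^2)\ge0 .
\]
Since $Z_\pm\to0$, we have $|Z_+|\le|Z_-|$. It follows that $(|Z_-|^2)'\le-\frac85|Z_-|^2$. Thus $Z$, $Z'$ and $Z''$ are bounded by $Ce^{-4y/5}$, and Eq.~(\ref{A1}) follows.

\begin{thebibliography}{99}
\bibitem{CAA} A. Chowdury, A. Ankiewicz and N. Akhmediev, Proc. R. Soc. A \textbf{471}, 20150130 (2015).
\bibitem{Liu15} C. Liu, Z.-Y. Yang, L.-C. Zhao and W.-L. Yang, Phys. Rev. E \textbf{91}, 022904 (2015).
\bibitem{Liu16} C. Liu, Z.-Y. Yang, L.-C. Zhao, L. Duan, G. Yang and W.-L. Yang, \emph{Symmetric and asymmetric optical multi-peak solitons on a continuous wave background in the femtosecond regime}, arXiv:1603.04554.
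\bibitem{Ling} L. Ling, Q. P. Liu, Z. Wang and S. Yang, \emph{W-shaped and periodic Hirota waves: spectral versus orbital stability}, arXiv:2612.44195.
\bibitem{Wang} L. Wang, J.-H. Zhang, C. Liu, M. Li and F.-H. Qi, \emph{Breather transition dynamics, Peregrine combs/walls and modulation instability in a variable-coefficient nonlinear Schr\"odinger equation with higher-order effects}, arXiv:1603.01456.
\bibitem{Tio} C. G. L. Tiofack, S. Coulibaly, M. Taki, S. De Bi\`evre and G. Dujardin, Phys. Rev. A \textbf{92}, 043837 (2015).
\bibitem{KA} Yu. S. Kivshar and V. V. Afanasjev, Phys. Rev. A \textbf{44}, R1446 (1991).
\bibitem{KRS} V. I. Karpman, J. J. Rasmussen and A. G. Shagalov, \emph{Dynamics of solitons and quasisolitons of cubic third-order nonlinear Schr\"odinger equation}, arXiv:nlin/0102008.
\bibitem{Yang} J. Yang, \emph{Stable embedded solitons}, arXiv:nlin/0309014.
\bibitem{Mat} F. Matera, A. Mecozzi, M. Romagnoli and M. Settembre, Opt. Lett. \textbf{18}, 1499 (1993).
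\bibitem{SD} N. J. Smith and N. J. Doran, Opt. Lett. \textbf{21}, 570 (1996).
\bibitem{RN} S. Rota Nodari, M. Conforti, G. Dujardin, A. Kudlinski, A. Mussot, S. Trillo and S. De Bi\`evre, \emph{Modulational instability in dispersion-kicked optical fibers}, arXiv:1504.06996.
\bibitem{BK} J. C. Bronski and J. N. Kutz, Opt. Lett. \textbf{21}, 937 (1996).
\bibitem{Beale} J. T. Beale, Comm. Pure Appl. Math. \textbf{44}, 211 (1991).
\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations} (McGraw-Hill, New York, 1955).
\bibitem{Dev} R. L. Devaney, Trans. Amer. Math. Soc. \textbf{218}, 89 (1976).
\bibitem{Krein} M. G. Krein, Amer. Math. Soc. Transl. (2) \textbf{120}, 1 (1983).
\bibitem{Borg} G. Borg, Acta Math. \textbf{78}, 1 (1946).
\bibitem{Boas} R. P. Boas, \emph{Entire Functions} (Academic Press, New York, 1954).
\end{thebibliography}
\end{document}
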